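# A short proof of the persistence of spatial analyticity for the mKdV and third-order NLS equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueira and Panthee proved that the radius of spatial analyticity at time $T$ is at least $cT^{-4/3}$ for the defocusing mKdV equation, and at least $cT^{-4-\varepsilon}$ for the cubic NLS equation with third-order dispersion. We give elementary proofs of both results, without Bourgain spaces or smoothing estimates. The proofs also improve the best known bounds. For mKdV of either sign the radius is bounded below uniformly in time, and for the third-order NLS it is at least $cT^{-1/2}$.

## 1. Introduction

Let $\hat f(\xi)=(2\pi)^{-1/2}\int_{\mathbb R} e^{-ix\xi}f(x)\,dx$ and

$$\|f\|_{G^{\sigma,s}}=\|e^{\sigma|\xi|}(1+|\xi|)^s\hat f\|_{L^2},\qquad G^\sigma=G^{\sigma,0},\qquad H^s=G^{0,s},\qquad H^\infty=\bigcap_s H^s.$$

Functions in $G^{\sigma,s}$ extend holomorphically to the strip $|\operatorname{Im}z|<\sigma$. For $\mu=\pm1$ and $\alpha,\beta,\gamma\in\mathbb R$, we consider on the line

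$$u_t+u_{xxx}+6\mu u^2u_x=0\qquad(u\text{ real}),\tag{mKdV}$$

$$v_t+i\alpha v_{xx}+\beta v_{xxx}+i\gamma|v|^2v=0.\tag{tNLS}$$

The factor $6$ can be removed by multiplying $u$ by $\sqrt6$. To cover the case $\beta=0$ we also treat

$$u_t=i(u_{xx}+2\mu|u|^2u).\tag{NLS}$$

A *solution* on a time interval $I$ always belongs to $C(I;H^\infty)$. Such solutions are smooth in time. They are determined by their data, by Gronwall's inequality for the $L^2$ norm of a difference.

Figueira and Panthee [7] construct local solutions in $G^{\sigma_0,s}$ up to a time $T_0$ depending on the norm of the data. Their main result concerns later times.

**Theorem A** ([7, Theorems 1.4 and 1.5]). *Let the data belong to $G^{\sigma_0,s}$, $\sigma_0>0$. For every $T\ge T_0$, the local solution extends to an element of $C([-T,T];G^{\sigma(T),s})$, where*

1. *$\sigma(T)\ge\min\{\sigma_0,cT^{-4/3}\}$ for (mKdV) with $\mu=-1$ and $s\ge\frac14$;*
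2. *$\sigma(T)\ge\min\{\sigma_0,cT^{-4-\varepsilon}\}$ for (tNLS) with $s>-\frac14$ and any small $\varepsilon>0$.*

*For a given equation, $c>0$ depends only on $s$, $\sigma_0$ and the norm of the data.*

### Previous results

Part 1 improved the bound $T^{-12}$ of Bona, Grujić and Kalisch [4]. Figueira and Panthee later obtained $T^{-1}$ [8] and then $T^{-1/2}$ [9], again in the defocusing case. The latter is the best bound I know of, and they remark that going further would probably require a tool such as inverse scattering.

For (tNLS) with $\beta\gamma\neq0$, the best bound I know of is $T^{-2}$, due to Getachew [10]. For defocusing (NLS), Baldasso and Correia [3] obtained $T^{-1/2-\varepsilon}$. On the circle, time-independent bounds were proved using Birkhoff coordinates, by Kappeler and Pöschel [12] for KdV and by Maspero [17] for defocusing NLS.

The proofs in [3, 7–10] follow the scheme of [19, 20]: one bounds the growth of an analytic norm on a short time interval by space-time estimates, and iterates. The proof in [7] rests on trilinear estimates of Tao and of Carvajal in Bourgain spaces. The proof in [9] also uses local smoothing and maximal function estimates.

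### What is new

**Theorem 1.** *Let $\rho,A>0$ and $\|u_0\|_{G^\rho}\le A$. For either sign of $\mu$, the solution of (mKdV) or (NLS) with datum $u_0$ is global, and*

$$\sup_{t\in\mathbb R}\|u(t)\|_{G^\sigma}\le3A,\qquad \sigma=\min\{\rho/2,\ (400A)^{-2}\}.$$

**Theorem 2.** *Let $\beta\gamma\ne0$, $\rho,A>0$ and $\|v_0\|_{G^\rho}\le A$. The solution of (tNLS) with datum $v_0$ is global. There are $c,C>0$, depending only on $\rho,A,\alpha,\beta,\gamma$, such that for all $T>0$*

$$\sup_{|t|\le T}\|v(t)\|_{G^{\sigma}}\le C,\qquad \sigma=c(1+T)^{-1/2}.$$

These results imply Theorem A in full, for every $s\in\mathbb R$ (Section 4). The Bourgain-space local theory of [7] is neither used nor reproved. We quote only two classical facts.

* **(F1)** For (mKdV) and (NLS), each datum in $H^\infty$ has a maximal solution, which is global if its $H^2$ norm stays bounded. This is the standard energy method; see Kato [13] for (mKdV). For (NLS) it follows from Picard iteration in the algebras $H^k$.
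* **(F2)** $\|e^{-t\partial_x^3}f\|_{L^\infty}\le C|t|^{-1/3}\|f\|_{L^1}$, because the Airy function is bounded.

The proof of Theorem 1 needs no dispersive estimate, no local theory in analytic spaces and no iteration in time. It adds up finitely many classical conservation laws and estimates the sum at a fixed time by the Cauchy–Schwarz inequality. The proof of Theorem 2 keeps the iteration of [19, 20], but replaces the multilinear estimates by one exact identity and Hölder's inequality.

### Sources of the ideas

The conservation laws and their derivation from a Riccati equation are classical [1, 22]. Comparing a conserved quantity with its quadratic part after rescaling is the strategy used for Sobolev norms in [15, 16]. Truncated analytic norms appear in Kato and Masuda [14], and the $\cosh$ weight in [9, 11].

Correction terms for almost conserved quantities come from the $I$-method [5], and were applied to analytic norms in [2, 11]. Our correction is modelled on interaction Morawetz functionals [6, 18]. Lemma 6 is Tsutsumi's $L^2$ argument [21].

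## 2. Proof of Theorem 1

### 2.1. The conservation laws

For $u\in H^\infty$ define

$$w_0=u,\qquad w_k=\partial_xw_{k-1}+\mu\bar u\sum_{i+j=k-2}w_iw_j\quad(k\ge1),\qquad H_k(u)=\int\bar u\,w_k\,dx.\tag{1}$$

The next lemma is classical. We include its proof for completeness.

**Lemma 3.** *Each $H_k$ is constant along solutions of (mKdV) and of (NLS).*

*Proof.* We work with formal Laurent series in $\lambda^{-1}$. The recursion says that $\phi=\sum_{k\ge0}\lambda^{-k-1}w_k$ satisfies

$$\phi_x=\lambda\phi-u-\mu\bar u\phi^2.\tag{2}$$

For (mKdV) put

$$a=\lambda^2u+\lambda u_x+u_{xx}+2\mu u^3,\qquad b=-\lambda^3-2\mu\lambda u^2,\qquad h=a-2\lambda u_x.$$

For (NLS) put

$$a=-i(\lambda u+u_x),\qquad b=i\lambda^2+2i\mu|u|^2,\qquad h=-i(\lambda\bar u-\bar u_x).$$

In both cases, substitution gives

$$a_x-\lambda a-bu=-u_t,\qquad b_x=2\mu(hu-a\bar u),\qquad h_x+\lambda h+b\bar u=-\bar u_t.\tag{3}$$

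Let $\Psi=a+b\phi+\mu h\phi^2$. By (2) and (3),

$$\Psi_x-(\lambda-2\mu\bar u\phi)\Psi=-u_t-\mu\bar u_t\phi^2.$$

Differentiating (2) in $t$ shows that $\phi_t$ satisfies the same equation. Hence $D=\phi_t-\Psi$ satisfies $\lambda D=D_x+2\mu\bar u\phi D$, and comparing the highest powers of $\lambda$ forces $D=0$. Using (2) and (3) again,

$$\big(h\phi+\tfrac{\mu}{2}b\big)_x=-\bar u_t\phi-\bar u\Psi=-(\bar u\phi)_t.$$

Integrate each coefficient in $x$. ∎

### 2.2. Polynomial weights

Fix an integer $K\ge1$ and put

$$p(\xi)=\sum_{j=0}^K\frac{(2\xi)^{2j}}{(2j)!},\qquad m(\xi)=(1+\xi^2)p(\xi)=\sum_km_k\xi^k,\qquad\|f\|_m^2=\int m|\hat f|^2d\xi.$$

The polynomial $m$ is even and has nonnegative coefficients. The norm $\|\cdot\|_m$ is equivalent to that of $H^{K+1}$. As $K\to\infty$, $m$ increases to $(1+\xi^2)\cosh2\xi$.

**Lemma 4.** *For every $K$, we have $m(\xi+1)\le50\,m(\xi)$ and $\|fg\|_m\le2\|f\|_m\|g\|_m$.*

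*Proof.* By the binomial theorem,

$$p(\xi+\eta)\le p(\xi+\eta)+p(\xi-\eta)=2\sum_{i+j\le K}\frac{(2\xi)^{2i}(2\eta)^{2j}}{(2i)!\,(2j)!}\le2p(\xi)p(\eta).$$

Since $1+(\xi+\eta)^2\le2(1+\xi^2)+2(1+\eta^2)$, it follows that

$$\frac{m(\xi+\eta)}{m(\xi)m(\eta)}\le\frac4{1+\xi^2}+\frac4{1+\eta^2}.$$

Taking $\eta=1$ and using $m(1)\le2\cosh2<8$ gives the first claim. The same inequality gives $\int\frac{m(\xi)}{m(\eta)m(\xi-\eta)}\,d\eta\le8\pi$. Applying Cauchy–Schwarz to $\widehat{fg}=(2\pi)^{-1/2}\hat f*\hat g$, we get

$$m|\widehat{fg}|^2\le4\,(m|\hat f|^2)*(m|\hat g|^2).$$

Integrating gives the second claim. ∎

### 2.3. The main estimate

By Lemma 3, the finite sum

$$E(u)=\sum_k(-i)^km_kH_k(u)$$

is conserved. The point of the next lemma is that its constants do not depend on $K$.

**Lemma 5.** *If $u\in H^\infty$ and $\|u\|_m\le\frac1{200}$, then $\big|E(u)-\|u\|_m^2\big|\le\frac12\|u\|_m^2$.*

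*Proof.* **Counting terms.** Expand the recursion (1) *without using the Leibniz rule*. This writes $w_k$ as a sum, with signs $\pm1$, of distinct formal expressions built from $u$ by the two operations

$$X\mapsto\partial_xX,\qquad (X,Y)\mapsto\bar uXY.$$

An expression in $w_k$ that uses the second operation $n$ times uses the first $k-2n$ times.

There are at most $4^n\binom k{2n}$ such expressions. To see this, encode $u$ by the empty word, $\partial_xX$ by the word $\partial X$, and $\bar uXY$ by the word $[X]Y$. The word determines the expression, by matching brackets. It has $k$ letters, of which $2n$ are brackets, each of two possible kinds.

For $n=0$ the only expression is $\partial_x^ku$. These terms contribute exactly $\|u\|_m^2$ to $E(u)$.

**Bounding the symbols.** Fix $n\ge1$ and let $d=2n+2$. Put $u_j=u$ for $1\le j\le n+1$ and $u_j=\bar u$ for $n+1<j\le d$. Let $\Gamma$ be the hyperplane $\xi_1+\dots+\xi_d=0$, with measure $(2\pi)^{-n}d\xi_1\cdots d\xi_{d-1}$. For nonempty proper subsets $J\subset\{1,\dots,d\}$, write

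$$\xi_J=\sum_{j\in J}\xi_j,\qquad S=\max_J|\xi_J|.$$

Each expression $X$ with parameters $k,n$ satisfies

$$\int\bar uX\,dx=\int_\Gamma M_X\prod_{j=1}^d\hat u_j(\xi_j),$$

where $M_X$ is a product of $k-2n$ factors of the form $i\xi_J$, one for each derivative. Thus $|M_X|\le S^{k-2n}$. The symbol of the degree $d$ part of $E$ is therefore bounded by

$$4^n\sum_{k\ge2n}m_k\binom k{2n}S^{k-2n}\le4^nm(S+1)\le50\cdot4^nm(S)\le50\cdot4^n\sum_Jm(\xi_J).\tag{4}$$

**Summing.** Define $f_j$ by $\hat f_j=|\hat u_j|$, so that $\|f_j\|_m=\|u\|_m$. Put $f_J=\prod_{j\in J}f_j$. On $\Gamma$ we have $\xi_{J^c}=-\xi_J$. Since $m$ is even, Cauchy–Schwarz and Lemma 4 give

$$\int_\Gamma m(\xi_J)\prod_j\hat f_j(\xi_j)=\int m(\eta)\widehat{f_J}(\eta)\widehat{f_{J^c}}(-\eta)\,d\eta\le\|f_J\|_m\|f_{J^c}\|_m\le2^{d-2}\|u\|_m^d.$$

There are fewer than $2^d$ sets $J$. Combining this with (4) and summing over $n$, we obtain

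$$\big|E(u)-\|u\|_m^2\big|\le200\,\|u\|_m^2\sum_{n\ge1}\big(64\|u\|_m^2\big)^n\le\tfrac12\|u\|_m^2.\qquad∎$$

### 2.4. Conclusion

Let $u$ be the maximal solution given by (F1), and let $\sigma$ be as in Theorem 1. Put $U(x,t)=\sigma u(\sigma x,\sigma^3t)$ for (mKdV), and $U(x,t)=\sigma u(\sigma x,\sigma^2t)$ for (NLS). Then $U$ solves the same equation as $u$. Since $m(\xi)\le e^{4|\xi|}$ and $2\sigma\le\rho$,

$$\|U(0)\|_m^2=\sigma\int m(\sigma\xi)|\hat u_0(\xi)|^2d\xi\le\sigma A^2\le400^{-2}.$$

As long as $\|U(t)\|_m\le\frac1{200}$, Lemmas 3 and 5 give

$$\|U(t)\|_m^2\le2|E(U(t))|=2|E(U(0))|\le3\sigma A^2<200^{-2}.$$

The function $t\mapsto\|U(t)\|_m$ is continuous, because $\|\cdot\|_m$ is a Sobolev norm. So this bound holds on the whole interval of existence. It controls the $H^2$ norm, so the solution is global by (F1).

Undoing the scaling, we have for all $t$ and all $K$

$$\int m(\sigma\xi)|\hat u(\xi,t)|^2d\xi\le3A^2.$$

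Let $K\to\infty$ and use $\cosh2\sigma\xi\ge\frac12e^{2\sigma|\xi|}$. Monotone convergence gives $\|u(t)\|_{G^\sigma}^2\le6A^2$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $\omega(\xi)=\alpha\xi^2+\beta\xi^3$ and $\xi_0=-\alpha/(3\beta)$. The substitution

$$v(x,t)=e^{i(\xi_0x+\omega(\xi_0)t)}\,\tilde v(x+\omega'(\xi_0)t,\ \beta t)$$

changes $G^\sigma$ norms with $\sigma\le\rho$ by a factor of at most $e^{\rho|\xi_0|}$. After renaming $\tilde v$ as $v$ and $\gamma/\beta$ as $\gamma$, the equation becomes

$$v_t+v_{xxx}+i\gamma|v|^2v=0.\tag{5}$$

By the symmetry $v\mapsto\overline{v(-x,-t)}$, it suffices to consider $t\ge0$.

Define the complex translate $f_{[y]}$ by $\widehat{f_{[y]}}=e^{y\xi}\hat f$, so that $f_{[y]}(x)=f(x-iy)$. For a given $\sigma>0$ put

$$N(f)=\sup_{|y|<\sigma}\|f_{[y]}\|_2.$$

Then $N(f)\le\|f\|_{G^\sigma}\le\sqrt2N(f)$. For $f,g,h\in G^\sigma$ and $|y|<\sigma$,

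$$(fg\bar h)_{[y]}=f_{[y]}\,g_{[y]}\,\overline{h_{[-y]}},\qquad\text{so}\qquad\|(fg\bar h)_{[y]}\|_2\le\|f_{[y]}\|_\infty\|g_{[y]}\|_\infty N(h).\tag{6}$$

Call a solution on $I$ *$\sigma$-regular* if $v_{[y]}\in C(I;H^\infty)$ for all $|y|<\sigma$.

### 3.1. Local solutions

**Lemma 6.** *For each $R>0$ there is $\tau=\tau(R,\gamma)>0$, independent of $\sigma$, with the following property. If $N(v_0)\le R$, then (5) has a $\sigma$-regular solution on $I=[0,\tau]$ with datum $v_0$, and*

$$\sup_{t\in I}N(v(t))\le2R,\qquad\sup_{|y|<\sigma}|\gamma|\int_I\|v_{[y]}\|_\infty^2dt\le\tfrac14.$$

*Proof.* Write $W(t)=e^{-t\partial_x^3}$. By (F2) and Young's inequality,

$$\Big\|\int_IW(-t)F(t)\,dt\Big\|_2^2\le C\iint_{I\times I}\frac{\|F(t)\|_1\|F(t')\|_1}{|t-t'|^{1/3}}\,dt\,dt'\le\kappa^2\|F\|_{L^2_IL^1_x}^2,$$

where $\kappa=C_1\tau^{1/3}$ and $C_1$ is an absolute constant. By duality, $\|W(t)f\|_{L^2_IL^\infty_x}\le\kappa\|f\|_2$.

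Let $Z$ be the Banach space of functions $v$ such that $v_{[y]}\in C(I;L^2)$ for $|y|<\sigma$ and

$$\|v\|_Z=\sup_{|y|<\sigma}\max\big\{\|v_{[y]}\|_{L^\infty_IL^2_x},\ \kappa^{-1}\|v_{[y]}\|_{L^2_IL^\infty_x}\big\}<\infty.$$

Then $\|W(t)v_0\|_Z\le R$. By Minkowski's inequality and (6),

$$\Big\|\int_0^tW(t-t')(fg\bar h)(t')\,dt'\Big\|_Z\le\sup_{|y|<\sigma}\|(fg\bar h)_{[y]}\|_{L^1_IL^2_x}\le\kappa^2\|f\|_Z\|g\|_Z\|h\|_Z.$$

Choose $\tau$ so that $|\gamma|\kappa^2(2R)^2=\frac14$. The Duhamel map then preserves the ball of radius $2R$ in $Z$, and has Lipschitz constant at most $\frac34$ there. Its fixed point satisfies both bounds. It is $\sigma$-regular because $\|f_{[y]}\|_{H^k}\le C_{k,\delta}(\|f_{[y+\delta]}\|_2+\|f_{[y-\delta]}\|_2)$ for every $\delta>0$. ∎

### 3.2. Almost conservation

**Lemma 7.** *Let $v$ be a $\sigma$-regular solution of (5) on $[0,T]$. Suppose that $N(v(t))\le M$ on $[0,T]$, and that $|\gamma|\int_0^T\|v_{[y]}\|_\infty^2dt\le L$ for all $|y|<\sigma$. Then*

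$$N(v(T))^2\le N(v(0))^2+\tfrac23|\gamma|\sigma^2M^4(2+4L).$$

*Proof.* Fix $|y|<\sigma$. For a symbol $P$, write

$$\Lambda[P]=\frac1{2\pi}\int_{\xi_1+\xi_2=\xi_3+\xi_4}P\;\hat v(\xi_1)\hat v(\xi_2)\overline{\hat v(\xi_3)\hat v(\xi_4)}\,d\xi_1d\xi_2d\xi_3.$$

The calculations below involve only translates $v_{[z]}$ with $|z|\le|y|$. These are bounded in $C^1([0,T];H^k)$ for each $k$, which justifies all differentiations and changes in the order of integration.

**The derivative of the norm.** By (5) and symmetrization,

$$\frac d{dt}\|v_{[y]}\|_2^2=\frac{i\gamma}2\,\Lambda\big[e^{2y\xi_1}+e^{2y\xi_2}-e^{2y\xi_3}-e^{2y\xi_4}\big].$$

For $(q,r)\in[0,1]^2$, let

$$\ell=2\big(\xi_1+q(\xi_3-\xi_1)+r(\xi_4-\xi_1)\big).$$

At the corners $(0,0),(1,1),(1,0),(0,1)$, this takes the values $2\xi_1,2\xi_2,2\xi_3,2\xi_4$. Integrating $\partial_q\partial_re^{y\ell}$ over the square therefore gives

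$$\frac d{dt}\|v_{[y]}\|_2^2=2i\gamma y^2\int_0^1\!\!\int_0^1\Lambda\big[(\xi_3-\xi_1)(\xi_4-\xi_1)e^{y\ell}\big]\,dq\,dr.\tag{7}$$

On the hyperplane $\xi_1+\xi_2=\xi_3+\xi_4$ we also have $\ell=\sum_j\theta_j\xi_j$, where

$$\theta_1=1-2qr,\quad\theta_2=1-2(1-q)(1-r),\quad\theta_3=1-2(1-q)r,\quad\theta_4=1-2q(1-r).$$

Indeed, both sides are affine in each of $q$ and $r$, and they agree at the four corners. Note that $|\theta_j|\le1$.

Put $f_j=v_{[\theta_jy]}$, and let primes denote $x$-derivatives. Since $(\xi_3-\xi_1)(\xi_4-\xi_1)=\xi_3\xi_4-\xi_1\xi_2$ on the hyperplane, the integrand in (7) equals

$$\mathcal D=\int\big(f_1'f_2'\,\overline{f_3f_4}-f_1f_2\,\overline{f_3'f_4'}\big)\,dx.$$

**The integrand is almost a time derivative.** Define

$$B(f_1,f_2,f_3,f_4)=\iint_{x_1<x_2}(f_1f_2)(x_1)\,\overline{(f_3f_4)(x_2)}\,dx_1dx_2.$$

By Cauchy–Schwarz, $|B|\le\prod_j\|f_j\|_2$. We have $\partial_tf_j=-f_j'''+F_j$, where $F_j=-i\gamma(|v|^2v)_{[\theta_jy]}$. Also

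$$f'''g+fg'''=\partial_xJ(f,g),\qquad J(f,g)=(fg)''-3f'g'.$$

Integrating these exact derivatives over $x_1<x_2$, we find that the terms $-f_j'''$ contribute to $\frac d{dt}B$ the quantity

$$\int\big(f_1f_2\,\overline{J(f_3,f_4)}-J(f_1,f_2)\,\overline{f_3f_4}\big)\,dx=3\mathcal D.$$

Here the terms containing $(f_1f_2)''$ and $(f_3f_4)''$ cancel after integration by parts. Thus

$$3\mathcal D=\frac d{dt}B(f_1,f_2,f_3,f_4)-\mathcal R,$$

where $\mathcal R$ is the sum of the four values of $B$ in which one $f_j$ is replaced by $F_j$.

By (6), $|\mathcal R|\le|\gamma|M^4\sum_j\|f_j\|_\infty^2$. Since $|B|\le M^4$, we obtain

$$\Big|\int_0^T\mathcal D\,dt\Big|\le\tfrac13M^4(2+4L),$$

uniformly in $q$ and $r$. Integrate (7) in time and take the supremum over $|y|<\sigma$. ∎

### 3.3. Conclusion

Let $\|v_0\|_{G^\rho}\le A$ and $T>0$. Put

$$\tau=\tau(2A,\gamma),\qquad n=\lceil T/\tau\rceil,\qquad\sigma=\min\{\rho,\ (200\,n|\gamma|A^2)^{-1/2}\}.$$

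Then $N(v_0)\le A$. Let $1\le j\le n$. Suppose that the solution has been constructed up to time $(j-1)\tau$, with $N(v(k\tau))\le2A$ for $0\le k<j$. Lemma 6, applied at each of these times, gives a $\sigma$-regular solution on $[0,j\tau]$. It satisfies the hypotheses of Lemma 7 with $M=4A$ and $L=j/4$. Since $2+j\le3n$,

$$N(v(j\tau))^2\le A^2+512\,n|\gamma|\sigma^2A^4\le4A^2.$$

By induction, the solution exists on $[0,n\tau]\supset[0,T]$ and satisfies $\|v(t)\|_{G^\sigma}\le4\sqrt2A$ there. By uniqueness, the solutions obtained for different $T$ agree. Finally, $n\le1+T/\tau$ gives $\sigma\ge c(1+T)^{-1/2}$. This proves Theorem 2. ∎

## 4. Proof of Theorem A

Let the datum lie in $G^{\sigma_0,s}$, with any $s\in\mathbb R$, and take $\rho=\sigma_0/2$. The $G^\rho$ and $G^{\rho,1}$ norms of the datum are at most $C(\sigma_0,s)$ times its $G^{\sigma_0,s}$ norm.

Apply Theorem 1 to (mKdV), and Theorem 2 to (tNLS) with $\beta\gamma\ne0$. In the remaining cases of (tNLS), the solution is global and the radius can be taken independent of time:

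* If $\gamma=0$, then $|\hat v(\xi,t)|$ does not depend on $t$.
* If $\beta=0$ and $\alpha\gamma\ne0$, write $v(x,t)=\sqrt{2|\alpha/\gamma|}\,u(x,-\alpha t)$. Then $u$ solves (NLS) with $\mu=\operatorname{sgn}(\alpha\gamma)$, and Theorem 1 applies.
* If $\alpha=\beta=0$, then $v=v_0\exp(-i\gamma t|v_0|^2)$. This power series converges in the Banach algebra $G^{\rho,1}$, locally uniformly in $t$.

In every case the solution is continuous in $H^\infty$ and bounded in $G^\sigma$ on $[-T,T]$, where $\sigma$ is either a constant or $c(1+T)^{-1/2}$. The Cauchy–Schwarz inequality gives

$$\|f\|_{G^{\sigma/2,s}}^2\le\|f\|_{G^\sigma}\|f\|_{H^{2s}}.$$

Applying this to the difference of the solution at two times shows that the solution belongs to $C([-T,T];G^{\sigma/2,s})$.

The local solution of [7] lies in $C([-T_0,T_0];G^{\sigma_0,s})\subset C([-T_0,T_0];H^\infty)$, so by uniqueness our solution extends it. For $T\ge T_0$, a positive constant is at least $c'T^{-4/3}$, and $(1+T)^{-1/2}\ge c'T^{-4-\varepsilon}$ for $0<\varepsilon\le1$, where $c'>0$ depends only on that constant and on $T_0$. Both parts of Theorem A follow with $\sigma(T)=\sigma/2$. ∎

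## References

1. M. Ablowitz, D. Kaup, A. Newell, H. Segur, *The inverse scattering transform: Fourier analysis for nonlinear problems*, Stud. Appl. Math. 53 (1974).
2. J. Ahn, C. Kwak, *Normal form smoothing and spatial analyticity for the dispersion-generalized periodic KdV equation*, arXiv:2611.06313.
3. M. Baldasso, S. Correia, *Nonlinear smoothing implies improved lower bounds on the radius of spatial analyticity for nonlinear dispersive equations*, arXiv:2507.13083.
4. J. Bona, Z. Grujić, H. Kalisch, *Algebraic lower bounds for the uniform radius of spatial analyticity for the generalized KdV equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005).
5. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$*, J. Amer. Math. Soc. 16 (2003).
6. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004).
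7. R. Figueira, M. Panthee, *Decay of the radius of spatial analyticity for the modified KdV equation and the nonlinear Schrödinger equation with third order dispersion*, NoDEA 31 (2024); arXiv:2307.09096.
8. R. Figueira, M. Panthee, *New lower bounds for the radius of analyticity for the mKdV equation and a system of mKdV-type equations*, J. Evol. Equ. 24 (2024).
9. R. Figueira, M. Panthee, *Evolution of the radius of analyticity for mKdV-type equations*, arXiv:2603.25427; see also arXiv:2406.08400.
10. T. Getachew, *New lower bounds on the radius of spatial analyticity for the third-order nonlinear Schrödinger equation*, J. Appl. Math. (2026), Article 2851779.
11. J. Huang, M. Wang, *New lower bounds on the radius of spatial analyticity for the KdV equation*, J. Differential Equations 266 (2019).
12. T. Kappeler, J. Pöschel, *On the periodic KdV equation in weighted Sobolev spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).
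13. T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983).
14. T. Kato, K. Masuda, *Nonlinear evolution equations and analyticity I*, Ann. Inst. H. Poincaré Anal. Non Linéaire 3 (1986).
15. R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018).
16. H. Koch, D. Tataru, *Conserved energies for the cubic nonlinear Schrödinger equation in one dimension*, Duke Math. J. 167 (2018).
17. A. Maspero, *Tame majorant analyticity for the Birkhoff map of the defocusing nonlinear Schrödinger equation on the circle*, Nonlinearity 31 (2018).
18. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
19. S. Selberg, D. O. da Silva, *Lower bounds on the radius of spatial analyticity for the KdV equation*, Ann. Henri Poincaré 18 (2017).
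20. S. Selberg, A. Tesfahun, *On the radius of spatial analyticity for the 1d Dirac–Klein–Gordon equations*, J. Differential Equations 259 (2015).
21. Y. Tsutsumi, *$L^2$-solutions for nonlinear Schrödinger equations and nonlinear groups*, Funkcial. Ekvac. 30 (1987).
22. V. Zakharov, A. Shabat, *Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media*, Soviet Phys. JETP 34 (1972).
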